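# A short proof of the quantitative planar Falconer distance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that a compact planar set carrying a normalized Frostman measure of exponent $1+\eta$ has a distance set of length at least $b(\eta)>0$. The proof follows OpenAI's multiscale strategy. It uses no stationary phase expansion, no radial projection theorem, no regularization lemma and no sets of good directions.

## 1. Introduction

Write $\Delta F=\{|x-y|:x,y\in F\}$. The following are the main results of Cheng, Fang, Li, Qu and Xiao [2].

**Theorem 1.** *For each $0<\eta<1$ there is $b(\eta)>0$ with the following property. If a compact $F\subset\overline B(0,1)\subset\mathbb R^2$ carries a Borel probability $\mu$ with $\mu(B(x,r))\le 2r^{1+\eta}$ for all $x$ and all $0<r\le1$, then $|\Delta F|\ge b(\eta)$.*

**Corollary 2.** *Let $0<\eta<\varepsilon<1$ and $A\ge1$. Suppose a compact planar set $E$ of diameter $d>0$ carries a probability with $\mu(B(x,r))\le A(r/d)^{1+\varepsilon}$ for all $x$ and $0<r\le d$. Then $|\Delta E|\ge d\,(2A)^{-1/(\varepsilon-\eta)}b(\eta)$.*

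By Frostman's lemma, every compact planar set of dimension greater than one therefore has a distance set of positive length. We prove a slightly stronger statement.

**Theorem 3.** *Let $0<\eta<1$ and $A\ge 1$. Let $\mu$ be a Borel probability on $[0,1)^2$ with $\mu(B(x,r))\le Ar^{1+\eta}$ for all $x$ and $r$. Then every compact $Z\subset[0,2]$ satisfies*
$$(\mu\times\mu)\{(x,y):|x-y|\in Z\}\le C(A,\eta)\,|Z|^{c},\qquad c=10^{-6}\eta^5 .$$

To obtain Theorem 1, apply the map $x\mapsto x/4+(\frac12,\frac12)$ and take $A=32$, $Z=\frac14\Delta F$.

### Previous work

Falconer [3] proved $|\Delta F|>0$ for planar sets of dimension above $3/2$. Wolff [15] reached $4/3$ using Mattila's integral [10], and Guth, Iosevich, Ou and Wang [5] reached $5/4$. Liu [9] treated sets with equal Hausdorff and packing dimension above $1$; see also [4].

OpenAI [12] proved Falconer's conjecture in all dimensions, and [2] made the planar case uniform. Burstein, Iosevich and Yavicoli [1] reorganized the proof and found a measure on the distance set with an $L^p$ density. The simplest proof I know is that of Inami, Li, Liang, Liu and Romero Acosta [6]. The papers [1, 6, 12] cover all dimensions, whereas this one treats only the plane.

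### What is borrowed

The strategy is OpenAI's, as presented in [1, 2, 6]. One alternates between a distance energy and a Mattila integral, and shortens an interval of scales from either end. The tube and slab statistics, the choice of cutting scales, and the idea of paying for cuts with two separated scales all come from that argument. The arrangement in four inequalities follows [6].

Removing heavy tubes in $L^1$ goes back to [5], and the linearization in Lemma 8 goes back to [8, 13]. The deduction of Corollary 2 is that of [2].

### What is new

The contribution is a proof that dispenses with the technical machinery of the earlier ones.

1. **Thin tubes replace stationary phase.** Earlier proofs reach the Mattila integral by inverting the stationary phase expansion to high order ([2, §9], [6, §4]). We instead replace $|x-y|$ by $(x-y)\cdot\omega$ and average over thin tubes through $x$ and $y$, as in the classical Blaschke–Petkantschin formula. This gives a *positive* measure whose Fourier transform is *exactly* an average of products of Fourier transforms (Lemma 10). The only oscillatory estimate left is integration by parts.

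2. **Explicit weights replace good sets.** For a statistic $\beta$ that should not be large, we use the weight $1/(1+\beta)$. It dominates its own normalized derivatives and its small rotations. So no cutoff is ever smoothed or enlarged, and no class of differentiated amplitudes is needed.

3. **The measure needs no preparation.** In tube form, the discarded mass is a pairing of two *orthogonal* projections, and Plancherel bounds it. This replaces the radial projection theorem [14]. Sorting points by their local masses replaces the regularization of [8]. We also need no separated pieces.

4. **One short induction** (§5), based on a product of two maxima, replaces the tree of estimates and the branch counting of [2, §12].

Besides basic Fourier analysis, the proof of Theorem 3 quotes only the energy formula [11, Theorem 3.10]:
$$\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)=c_s\int_{\mathbb R^2}|\hat\mu(\xi)|^2|\xi|^{s-2}\,d\xi\qquad(0<s<2).\tag{1}$$

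## 2. Reduction to one frequency band

Fix $\mu$ as in Theorem 3, and put
$$k=\lceil 200\eta^{-2}\rceil,\qquad M=k^2 .$$
Let $R$ be a power of two, large in terms of $A$ and $\eta$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $A$ and $\eta$, hence on $M$, but never on $R$ or $\mu$. A quantity is *negligible* if it is $O_N(R^{-N})$ for every $N$.

Identify $\mathbb R^2$ with $\mathbb C$. For $\omega\in S^1$ put $\omega^\perp=i\omega$. Both $d\omega$ and the derivative $\partial$ refer to arclength. We always write $z=x-y$ and $\omega_z=z/|z|$, and $\hat\nu(r)=\int e^{-irt}d\nu(t)$. Fix an even smooth $\varphi$ with $1_{[-1,1]}\le\varphi\le1_{[-2,2]}$.

**Proposition 4.** *Let $g$ be an even continuous function with $\|g\|_\infty,\|g\|_2\le1$, and with $\hat g$ supported in $R^{M-1}\le|r|\le R^M$. Then*
$$\Big|\iint g(|z|)\,|z|^{-1}\,d\mu(x)\,d\mu(y)\Big|\lesssim R^{-\eta/8}.$$

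*Proof of Theorem 3.* Take an even continuous $f$ with $1_Z\le f\le1_{[-3,3]}$, and define $\hat f_m(r)=\varphi(2^{1-mM}r)\hat f(r)$. Then $f_m\to f$ uniformly, and $\|f_m\|_\infty\lesssim2^{mM}\|f\|_1$.

For large $m$, the difference $f_m-f_{m-1}$ is a bounded multiple of a function as in Proposition 4, with $R=2^m$. Also $\iint|z|^{-1}d\mu\,d\mu\lesssim1$. Telescoping gives, for all large $m$,
$$(\mu\times\mu)\{|z|\in Z\}\le2\iint f(|z|)|z|^{-1}d\mu\,d\mu\lesssim2^{mM}\|f\|_1+2^{-m\eta/8}.$$
Let $\|f\|_1\to2|Z|$ and optimize in $m$. The resulting exponent is $\eta/(8M+\eta)\ge10^{-6}\eta^5$. ∎

For a finite positive measure $\nu$ on $\mathbb R$, its $L^2$ norm at scale $R^{-v}$ is defined by
$$\|\nu\|_v^2=R^v\sum_{n\in\mathbb Z}\nu\big([nR^{-v},(n+1)R^{-v})\big)^2 .$$
This norm is monotone in $\nu$ and satisfies the triangle inequality. Reflection changes it by a bounded factor. Moving mass by distances at most $tR^{-v}$, with $t\ge1$, increases it by a factor $O(t)$. Finally,
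$$\|\nu\|_v^2\lesssim\int_{|r|\le R^v}|\hat\nu|^2\le\int_{|r|\le4R^v}|\hat\nu|^2\lesssim\|\nu\|_v^2 .\tag{2}$$
To prove (2), use Fejér's identity
$$\int(1-|r|/L)_+|\hat\nu(r)|^2dr=L\iint\operatorname{sinc}^2\big(L(t-t')/2\big)\,d\nu(t)\,d\nu(t').$$
For the first inequality take $L=R^v$ and keep only pairs in a common interval. For the last take $L=8R^v$, and use Cauchy–Schwarz and the quadratic decay of the kernel.

## 3. Profiles and weights

Let $\mathcal D_n$ be the partition of $[0,1)^2$ into half-open squares of side $R^{-n}$. Write $c_Q$ for the centre of $Q$.

Discard the squares of $\mathcal D_M$ with mass less than $R^{-2M-1}$. The *profile* of a remaining point $x$ is the sequence $\theta_0,\dots,\theta_M$ of integer powers of $R$ determined by
$$\theta_n/R<R^n\mu(Q)\le\theta_n\qquad(x\in Q\in\mathcal D_n).$$
The remaining points with a given profile form a *class*. There are at most $(2M+2)^{M+1}=O(1)$ classes. Discard those of mass less than $1/R$. In total we have discarded mass $O(1/R)$.

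Until §6, fix a surviving class $X$ and put $\rho=\mu|_X$. Let $\mathcal Q_n$ be the set of squares of $\mathcal D_n$ that meet $X$. For such a square let $\rho^Q=\rho|_Q/\rho(Q)$. Write $\Theta[a,v]=\max_{a\le n\le v}\theta_n$. The definition gives $\theta_0=1$ and, for $P\in\mathcal D_n$ and $n\le q$,
$$\rho(P)\le R^{-n}\theta_n,\qquad\#\{Q\in\mathcal Q_q:Q\subset P\}\le R^{q-n+1}\theta_n/\theta_q .\tag{3}$$
Summing the first bound over $P$, and using the ball condition, we get
$$R^{-n-1}\le\theta_n\le AR^{1-\eta n}.\tag{4}$$

Let $\kappa(t)=1/(1+t^2)$. Consider integers $q,j$ with $1\le j\le\min(q,M-q)$. We call $j$ the *radius* of the pair $(q,j)$. For $x\in Q\in\mathcal Q_q$, let $Q^*\in\mathcal D_{q-j}$ contain $Q$, and define
$$T_{q,j}(x,\omega)=\sum_{Q'\in\mathcal Q_q,\ Q'\subset Q^*}\kappa\big(R^{q-3}(c_Q-c_{Q'})\cdot\omega^\perp\big),$$
$$S_{q,j}(x,\omega)=R^j\iint\kappa\big(R^{q+j-3}(y-y')\cdot\omega\big)\,d\rho^Q(y)\,d\rho^Q(y').$$
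Thus $T$ counts squares in a tube through $Q$, and $S$ measures the concentration of a projection of $\rho^Q$. Put
$$w_{q,j}=\frac1{1+\beta_{q,j}},\qquad\beta_{q,j}=R^{-6}\Big(\frac{\theta_q}{\Theta[q-j,q]}T_{q,j}+\frac{\theta_q}{\Theta[q,q+j]}S_{q,j}\Big).$$
These functions are even in $\omega$ and constant in $x$ on each square of $\mathcal Q_q$.

**Lemma 5.**

(a) $w_{q,j}T_{q,j}\le R^6\,\Theta[q-j,q]/\theta_q$ *and* $w_{q,j}S_{q,j}\le R^6\,\Theta[q,q+j]/\theta_q$.

(b) $|\partial^lw_{q,j}|\lesssim_l(1+R^{j-3})^l\,w_{q,j}$. *In particular, $w_{q,j}(x,\omega')\sim w_{q,j}(x,\omega)$ if $\omega'$ is within $O(R^{3-j})$ of $\pm\omega$.*

(c) $\iint(1-w_{q,j})\,d\rho\,d\omega\lesssim1/R$.

*Proof.* Part (a) is immediate.

For (b), note that $\beta_{q,j}$ is a positive combination of functions $\kappa(u\cdot\omega)$ with $|u|\le2R^{j-3}$. Since $|\kappa^{(l)}|\lesssim_l\kappa$, we have $|\partial^l\beta_{q,j}|\lesssim_l(1+R^{j-3})^l\beta_{q,j}$. The chain rule gives the same bound for $w_{q,j}$. Integrating $\partial\log w_{q,j}$ gives the comparison.

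For (c), if $l\le m$ and $|u|\le2R^{-l}$, then
$$\int\kappa(R^{m-3}u\cdot\omega)\,d\omega\lesssim\frac1{1+R^{m-3}|u|}\le R^4\sum_{n=l}^mR^{n-m}\,1_{\{|u|\le2R^{-n}\}}.$$
A disc of radius $2R^{-n}$ meets $O(1)$ squares of $\mathcal D_n$. So (3) gives, for $x\in Q$,
$$\int T_{q,j}\,d\omega\lesssim R^5\frac{\Theta[q-j,q]}{\theta_q},\qquad\rho(Q)\int S_{q,j}\,d\omega\lesssim R^{4-q}\,\Theta[q,q+j].$$
Since $\#\mathcal Q_q\le R^{q+1}/\theta_q$, we get $\iint\beta_{q,j}\,d\rho\,d\omega\lesssim1/R$. Finally, $1-w_{q,j}\le\beta_{q,j}$. ∎

For a set $\mathcal J$ of pairs, put $w_{\mathcal J}=\prod_{(q,j)\in\mathcal J}w_{q,j}$. For any function $w$, put $w^\alpha(x,\omega)=w(x,e^{i\alpha}\omega)$. A *weight* is a function $w=w_{\mathcal J}^\alpha$ such that $|\alpha|\le R^{3-j}$ for every $(q,j)\in\mathcal J$. It has $O(1)$ factors, and by Lemma 5(b) each is comparable to its unrotated version. We write $w_{>p}$ for the weight obtained by deleting the factors with $q\le p$.

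We now choose which pairs to use. Split $\{1,\dots,M\}$ into $k$ blocks of $k$ consecutive integers. In each block, *mark* one integer at which $\theta$ is largest. Call $(q,j)$ a *peak* if $q$ is marked and
$$\theta_n\le\theta_q\quad\text{whenever }|n-q|\le j-k .$$
Let $\mathcal P(a,v)$ be the set of peaks with $[q-j,q+j]\subset[a,v]$.

A weight $w_{\mathcal J}^\alpha$ is *admissible for* $[a,v]$ if $\mathcal J\supset\mathcal P(a,v)$ and every member of $\mathcal J$ is a peak with $a<q$ and $q+j\le v$. In that case $w_{>p}$ is admissible for $[p,v]$ whenever $a\le p<v$.

## 4. Two energies and four inequalities

In this section $1\le a<v\le M$ and $v-a\ge2k$. **The inequalities between energies are asserted up to a negligible additive error.**

**The Mattila energy.** Let $\psi_v(r)=\varphi(r/(2R^v))-\varphi(2r/R^{v-1})$. This function is nonnegative, equals $1$ for $R^{v-1}\le|r|\le2R^v$, and is supported in $R^{v-1}/2\le|r|\le4R^v$. Define
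$$U_P^w(r,\omega)=\int_Pe^{-irx\cdot\omega}w(x,\omega)\,d\rho(x),\qquad\sigma_a^w(r)=\sum_{P\in\mathcal D_a}\int|U_P^w(r,\omega)|^2d\omega,$$
$$H(a,v;w)=R^v\int\psi_v(r)\,\sigma_a^w(r)^2\,dr .$$
Let $H(a,v)$ be the supremum of $H(a,v;w)$ over weights admissible for $[a,v]$.

If $P\in\mathcal Q_p$, the factors of $w$ with $q\le p$ come out of the integral defining $U_P^w$. They are at most $1$, so
$$\sigma_p^w\le\sigma_p^{w_{>p}}.\tag{5}$$

**The distance energy.** Let $\Gamma_a$ be the union of the products $P\times P'$, where $P,P'\in\mathcal D_a$ have disjoint closures and lie in the same square of $\mathcal D_{a-1}$. On $\Gamma_a$ we have $R^{-a}\le|z|\le2R^{1-a}$. Let $\nu_{a,v}$ be the image under $(x,y)\mapsto|z|$ of
$$1_{\Gamma_a}\,|z|^{-1}\,w_{\mathcal P(a,v)}(x,\omega_z)\,w_{\mathcal P(a,v)}(y,\omega_z)\,d\rho(x)\,d\rho(y),$$
and put
$$D(a,v)=R^{-a}\|\nu_{a,v}\|_v^2 .$$

**Lemma 6 (integration by parts).** *Let $s\le(a+v)/2$ be real, let $h=R^{1-s}$, and let $w$ be a weight with all radii at most $v-s$. Suppose that $x,y\in X$ lie in one square of $\mathcal D_a$, that $|z'-z|\le h/2$, and that $r\in\operatorname{supp}\psi_v$. Then inserting the factor $\varphi(z'\cdot\omega^\perp/h)$ in*
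$$\int e^{-irz\cdot\omega}w(x,\omega)w(y,\omega)\,d\omega$$
*changes the integral by a negligible amount.*

*Proof.* Put $\Lambda=R^{v-s-1}\ge1$, so that $|z|/h\lesssim R^{s-a-1}\le\Lambda$. On the support of $1-\varphi(z'\cdot\omega^\perp/h)$ we have $|\partial(z\cdot\omega)|=|z\cdot\omega^\perp|\ge h/2$. There, the $l$-th derivatives of $w$, of the cutoff, and of $h/(z\cdot\omega^\perp)$ are all $O_l(\Lambda^l)$. So each integration by parts gains a factor $\Lambda/(|r|h)\lesssim1/R$. ∎

### Cutting the interval of scales

**Lemma 7 (left cut).** *Let $a<p\le(a+v)/2$. Let $w$ be a weight that contains the factor $(p,p-a)$ and has all radii at most $v-p$. Then*
$$H(a,v;w)\lesssim R^7\,\frac{\Theta[a,p]}{\theta_p}\,H(p,v;w_{>p}).$$

*Proof.* Expand $\sigma_a^w$ over pairs $P,P'\in\mathcal Q_p$ lying in a common square of $\mathcal D_a$. Apply Lemma 6 with $s=p$ and $z'=c_P-c_{P'}$. On $\operatorname{supp}\psi_v$ this gives $\sigma_a^w=\sum_{n\in\mathbb Z}f_n$ up to a negligible error, where
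$$f_n(r)=\int\sum_{P,P':\ \lfloor R^pz'\cdot\omega\rfloor=n}\varphi(R^{p-1}z'\cdot\omega^\perp)\,U_P^w\,\overline{U_{P'}^w}\,d\omega .$$

Each $f_n$ is the Fourier transform of a positive measure supported within $3R^{-p}$ of $nR^{-p}$. These measures have total mass $O(1)$. Since $p\le v-2$, the function $\hat\psi_v(t)$ is negligible for $|t|\ge R^{-p}$. So the products $f_n\overline{f_{n'}}$ with $|n-n'|\ge7$ contribute negligibly, and
$$H(a,v;w)\lesssim R^v\int\psi_v\sum_n|f_n|^2\le R^v\int\psi_v\cdot\sup_n|f_n|\cdot\sum_n|f_n| .$$

We bound both factors using $2|U_P^wU_{P'}^w|\le|U_P^w|^2+|U_{P'}^w|^2$. Given $n$, $\omega$ and one of $P,P'$, the centre of the other lies in an $R^{-p}\times4R^{1-p}$ rectangle. There are $O(R)$ such centres, so by (5),
$$\sup_n|f_n|\lesssim R\,\sigma_p^{w_{>p}} .$$

If $n$ is unrestricted, $P$ has at most $2T_{p,p-a}(c_P,\omega)$ partners. Moreover, $|U_P^w|\lesssim w_{p,p-a}(c_P,\omega)\,|U_P^{w_{>p}}|$. So Lemma 5(a) gives
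$$\sum_n|f_n|\lesssim\sum_P\int T_{p,p-a}(c_P,\omega)\,|U_P^w|^2\,d\omega\lesssim R^6\,\frac{\Theta[a,p]}{\theta_p}\,\sigma_p^{w_{>p}}.$$
Multiplying the two bounds proves the lemma. ∎

**Lemma 8 (right cut).** *If $(a+v)/2\le p<v$ and $(p,v-p)$ is a peak, then*
$$D(a,v)\lesssim R^6\,\frac{\Theta[p,v]}{\theta_p}\,D(a,p).$$

*Proof.* We have $w_{\mathcal P(a,v)}\le w_{\mathcal P(a,p)}\,w_{p,v-p}$. Every factor on the right has radius at most $p-a$ and is constant in $x$ on the squares of $\mathcal Q_p$.

Fix $P,Q\in\mathcal Q_p$ with $P\times Q\subset\Gamma_a$, and let $\omega_0$ be the direction of $c_P-c_Q$. Let $\nu_{PQ}$ be the part of $\nu_{a,v}$ that comes from $P\times Q$. Let $m_{PQ}$ be the mass that $P\times Q$ contributes to $\nu_{a,p}$.

On $P\times Q$ we have $|z|\sim|c_P-c_Q|$ and $|\omega_z-\omega_0|\lesssim R^{a-p}$. By Lemma 5(b), the factors above are constant there up to bounded multiples. Hence
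$$\nu_{PQ}\lesssim m_{PQ}\,w_{p,v-p}(c_Q,\omega_0)\,\lambda,$$
where $\lambda$ is the law of $|z|$ under $\rho^P\times\rho^Q$.

On $P\times Q$ we also have $|z|=x\cdot\omega_0-y\cdot\omega_0+O(R^{a-2p})$, and $a-2p\le-v$. Move the mass by this error and apply the triangle inequality in $x$. This gives
$$\|\lambda\|_v^2\lesssim R^v(\rho^Q\times\rho^Q)\{|(y-y')\cdot\omega_0|\le R^{-v}\}\lesssim R^pS_{p,v-p}(c_Q,\omega_0).$$
By Lemma 5(a), $\|\nu_{PQ}\|_v^2\lesssim KR^pm_{PQ}^2$, where $K=R^6\Theta[p,v]/\theta_p$.

Let $G_n$ be the set of pairs $(P,Q)$ with $\lfloor R^p|c_P-c_Q|\rfloor=n$. Their distances lie within $3R^{-p}$ of $nR^{-p}$, so these groups have bounded overlap. Therefore
$$\|\nu_{a,v}\|_v^2\lesssim\sum_n\Big(\sum_{G_n}\|\nu_{PQ}\|_v\Big)^2\lesssim KR^p\sum_n\Big(\sum_{G_n}m_{PQ}\Big)^2\lesssim K\|\nu_{a,p}\|_p^2 .\qquad∎$$

### Passing between the energies

**Lemma 9.** *If $w$ is admissible for $[a,v]$ and has all radii at most $(v-a)/2$, then*
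$$H(a,v;w)\lesssim H(a+1,v)+R^9D(a+1,v).$$

*Proof.* Expand $\sigma_a^w$ over pairs of squares of $\mathcal D_{a+1}$. Equal or touching squares contribute at most $9\sigma_{a+1}^w$ in absolute value. By (5), this gives the term $H(a+1,v)$.

The other pairs make up $\Gamma_{a+1}$. Apply Lemma 6 with $s=(a+v)/2$ and $z'=z$, so that $h=R^{1-(a+v)/2}$. Up to a negligible error, these pairs contribute $\hat\lambda(r)$, where $\lambda$ is the image under $z\cdot\omega$ of the positive measure
$$1_{\Gamma_{a+1}}\,\varphi(z\cdot\omega^\perp/h)\,w(x,\omega)w(y,\omega)\,d\omega\,d\rho(x)\,d\rho(y).$$

For fixed $(x,y)$, the direction $\omega$ lies in two arcs about $\pm\omega_z$ of length $O(h/|z|)=O(R^{2-(v-a)/2})$. On these arcs, Lemma 5(b) gives $w(\cdot,\omega)\lesssim w_{\mathcal P(a+1,v)}(\cdot,\omega_z)$. Also $0\le|z|-|z\cdot\omega|\le4h^2/|z|\le4R^{3-v}$ there.

So, after moving mass by $O(R^{3-v})$, the measure $\lambda$ is dominated by $O(h)$ times the sum of $\nu_{a+1,v}$ and its reflection. By (2),
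$$R^v\int\psi_v|\hat\lambda|^2\lesssim R^v\|\lambda\|_v^2\lesssim R^{v+6}h^2\|\nu_{a+1,v}\|_v^2=R^9D(a+1,v).\qquad∎$$

For the opposite direction we use thinner tubes. Fix an even Schwartz function $\chi\ge0$ with $\int\chi=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Put
$$\delta=R^{-2-(a+v)/2},\qquad K_z(\omega)=\delta^{-1}\chi(z\cdot\omega^\perp/\delta)=\frac1{2\pi}\int\hat\chi(\delta t)\,e^{-itz\cdot\omega^\perp}dt .\tag{6}$$
The *tube measure* $\tau_w$ is the image under $z\cdot\omega$ of
$$1_{\Gamma_a}\,K_z(\omega)\,w(x,\omega)w(y,\omega)\,d\omega\,d\rho(x)\,d\rho(y).$$

Let $(x,y)\in\Gamma_a$. The kernel $K_z$ is negligible outside the set $\{|z\cdot\omega^\perp|\le R\delta\}$. This set consists of two arcs $I_\pm$ about $\pm\omega_z$, and
$$|I_\pm|\lesssim R^{-(v-a)/2},\qquad z\cdot\omega=\pm|z|+O(R^{-v-2})\ \text{ on }I_\pm,\qquad\int_{I_\pm}K_z\,d\omega=\frac{1+O(1/R)}{|z|}.\tag{7}$$
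The first two statements follow from $|z|\ge R^{-a}$. The third follows from the substitution $u=z\cdot\omega^\perp/\delta$.

**Lemma 10.** *Put $\alpha_0=R^{3-(v-a)/2}$. For any finite measure on $[0,1)^2$ in place of $\rho$, and any Borel function $0\le w\le1$,*
$$\int_{R^{v-1}}^{R^v}|\hat\tau_w(r)|^2dr\lesssim R^{a+9}\sup_{|\alpha|\le\alpha_0}H(a,v;w^\alpha).$$

*Proof.* Write $r+it=r'e^{-i\alpha}$ in polar coordinates, so that $r\omega+t\omega^\perp=r'e^{-i\alpha}\omega$. Insert (6) and rotate $\omega$ by $\alpha$. This gives the identity
$$\hat\tau_w(r)=\frac1{2\pi}\int\hat\chi(\delta t)\sum_{\substack{P,P'\in\mathcal D_a\\P\times P'\subset\Gamma_a}}\int U_P^{w^\alpha}(r',\omega)\,\overline{U_{P'}^{w^\alpha}(r',\omega)}\,d\omega\,dt .$$
Each square has at most $R^2$ partners, so the sum has modulus at most $R^2\sigma_a^{w^\alpha}(r')$. By Cauchy–Schwarz,
$$|\hat\tau_w(r)|^2\lesssim R^4\delta^{-1}\int_{|t|\le1/\delta}\sigma_a^{w^\alpha}(r')^2\,dt .$$
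The rectangle $R^{v-1}\le r\le R^v$, $|t|\le1/\delta$ lies in the sector $R^{v-1}\le r'\le2R^v$, $|\alpha|\le\alpha_0$. Integrate using $dr\,dt=r'\,dr'\,d\alpha$, and note that $R^4\delta^{-1}\alpha_0=R^{a+9}$. ∎

**Lemma 11.** $D(a,v)\lesssim D(a,v-1)+R^9H(a,v)$.

*Proof.* Let $w=w_{\mathcal P(a,v)}$, whose radii are at most $(v-a)/2$. By Lemma 5(b), $w(\cdot,\omega)\sim w(\cdot,\omega_z)$ on $I_\pm$. So (7) gives $\|\tau_w\|_u\sim\|\nu_{a,v}\|_u$ for $u=v-1$ and $u=v$, up to negligible errors. By (2),
$$\|\nu_{a,v}\|_v^2\lesssim\int_{|r|\le R^v}|\hat\tau_w|^2\lesssim\|\nu_{a,v}\|_{v-1}^2+\int_{R^{v-1}}^{R^v}|\hat\tau_w|^2 .$$
For the first term use $\nu_{a,v}\le\nu_{a,v-1}$. For the second use Lemma 10, noting that $w^\alpha$ is admissible for $[a,v]$ when $|\alpha|\le\alpha_0$. ∎

## 5. The induction

**Proposition 12.** *If $1\le a<v\le M$ and $v-a\ge2k$, then $H(a,v)\lesssim R^{40k}\,\Theta[a,v]^2$.*

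*Proof.* Let $N=N(a,v)\le k$ be the number of marked integers in the open interval $(a,v)$, and put
$$\Phi(a,v)=\Theta[a,v-2k]\cdot\Theta[a+2k,v].$$
Neither $N$ nor $\Phi$ increases when the interval shrinks. We show by induction on $v-a$ that
$$H(a,v)\lesssim R^{16k+24N}\Phi(a,v),\qquad D(a,v)\lesssim R^{16k+24N+9}\Phi(a,v).\tag{8}$$
There are at most $M$ steps, so constant factors are harmless. Negligible errors are harmless because $\Phi\ge R^{-2M-2}$ by (4).

The function $\Phi$ pays for the cuts. Suppose $a\le p\le v-2k$, and $\theta_p$ is the maximum of $\theta$ on $[a,p]$ or on $[p,v-2k]$. Then $\Theta[a,p]\,\Theta[p,v-2k]=\theta_p\,\Theta[a,v-2k]$, and so
$$\frac{\Theta[a,p]}{\theta_p}\,\Phi(p,v)\le\Phi(a,v).\tag{9}$$
Symmetrically, if $a+2k\le p\le v$ and $\theta_p$ is the maximum on $[a+2k,p]$, then
$$\frac{\Theta[p,v]}{\theta_p}\,\Phi(a,p)\le\Phi(a,v).\tag{10}$$

**Base: $2k\le v-a\le4k$.** Let $m=\max_{P\in\mathcal D_a}\rho(P)$. Then $\sigma_a^w\lesssim m$ and $\nu_{a,v}(\mathbb R)\le R^{a+2}m$. So both energies are $O(R^{2v}m^2)$. By (3), for $a\le n\le v$,
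$$R^vm\le R^{v}R^{2(n-a)}R^{-n}\theta_n\le R^{8k}\theta_n .$$
Taking $n=a$ and $n=v$ proves (8).

**Step: $v-a>4k$.** It suffices to bound $H(a,v)$, since Lemma 11 then bounds $D(a,v)$. Let $w$ be admissible for $[a,v]$. All the shorter intervals used below have length at least $2k$.

*Case 1: some radius of $w$ exceeds $(v-a)/2$.* Let $(p,j)$ be a factor of largest radius. Since $p+j\le v$, we have $0<p-a<j\le v-p$. Thus $(p,p-a)\in\mathcal P(a,v)$, and Lemma 7 applies.

Because $(p,j)$ is a peak, $\theta_p$ is the maximum on $[p-j+k,\,p+j-k]$. This interval has length greater than $v-a-2k$, so it contains $[a,p]$ or $[p,v-2k]$. Hence (9) holds. Since $N(p,v)\le N-1$, the induction hypothesis for $H(p,v)$ gives the required bound.

In the remaining cases all radii are at most $(v-a)/2$. Let $p$ be a marked integer in $(a,v)$ with $\theta_p$ largest. If $n\in[a+k,p]\cup[p,v-k]$, the marked integer in the block of $n$ lies in $(a,v)$, so $\theta_n\le\theta_p$. In particular, $(p,\min(p-a,v-p))$ is a peak.

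*Case 2: $2p\le a+v$.* Lemma 7 and (9) apply, and we conclude as in Case 1.

*Case 3: $2p\ge a+v+1$.* Apply Lemma 9, and then Lemma 8 on $[a+1,v]$:
$$H(a,v;w)\lesssim H(a+1,v)+R^{15}\,\frac{\Theta[p,v]}{\theta_p}\,D(a+1,p).$$
Here $N(a+1,p)\le N-1$ and $15+9=24$. So the induction hypothesis and (10) give the required bound. ∎

## 6. Proof of Proposition 4

**Step 1: a power gain for each class.** For a surviving class $X$, let $p$ maximize $\theta$ on $[n_0,M]$, where $n_0=\lceil\eta M/4\rceil$. By (4),
$$R^{-n_0-1}\le\theta_{n_0}\le\theta_p\le AR^{1-\eta p}.$$
For $R\ge A$ this gives $\eta p\le n_0+3$, so $p\le M/2$. It also gives $\theta_p\lesssim R^{1-\eta^2M/4}\le R^{1-50k}$.

Put $w_X=w_{p,p-1}\,w_{\mathcal P(p,M)}$. Its radii are at most $(M-1)/2\le M-p$. Let $|\alpha|\le R^{3-(M-1)/2}$, so that $w_X^\alpha$ is a weight. We have $\Theta[1,p]\lesssim R$ and $\Theta[p,M]=\theta_p$. Lemma 7 and Proposition 12 therefore give
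$$H(1,M;w_X^\alpha)\lesssim R^7\cdot\frac R{\theta_p}\cdot R^{40k}\theta_p^2\lesssim R^{9-10k}.\tag{11}$$

Let $W(x,\omega)$ equal $w_X(x,\omega)$ on each surviving class $X$, and $0$ at discarded points. By Lemma 5(c),
$$\iint(1-W)\,d\mu\,d\omega\lesssim1/R.\tag{12}$$

Take $a=1$ and $v=M$, and form the tube measures $\tau_W$ and $\tau_1$ (for the constant function $1$) with $\mu$ in place of $\rho$. The integrals $U_P$ are additive over the $O(1)$ classes. So Lemma 10 and (11) give
$$\Big|\int g\,d\tau_W\Big|^2\lesssim\|g\|_2^2\int_{R^{M-1}}^{R^M}|\hat\tau_W|^2\lesssim R^{19-10k}\le R^{-2}.\tag{13}$$

**Step 2: the weights remove little mass.** Let $\mu_\omega$ and $\lambda_\omega$ be the images of $\mu$ and $(1-W(\cdot,\omega))\mu$ under $x\mapsto x\cdot\omega^\perp$. We have
$$0\le1-W(x,\omega)W(y,\omega)\le(1-W(x,\omega))+(1-W(y,\omega)).$$
By symmetry and (6), the positive measure $\tau_1-\tau_W$ has mass at most
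$$2\iiint K_z(\omega)(1-W(x,\omega))\,d\mu(x)\,d\mu(y)\,d\omega\lesssim\iint|\hat\lambda_\omega(t)|\,|\hat\mu_\omega(t)|\,dt\,d\omega .$$
By (12), the range $|t|\le R^{1/2}$ contributes $O(R^{-1/2})$.

For the remaining range we argue as in Kaufman's proof of the projection theorem [7]. Since $\hat\mu_\omega(t)=\hat\mu(t\omega^\perp)$, polar coordinates, formula (1) with $s=1+\eta/2$, and the ball condition give
$$\iint|\hat\mu_\omega(t)|^2(1+|t|)^{\eta/2}\,dt\,d\omega\lesssim1 .$$
In particular $\mu_\omega\in L^2$ for almost every $\omega$. As $0\le\lambda_\omega\le\mu_\omega$, Plancherel gives $\|\hat\lambda_\omega\|_2\le\|\hat\mu_\omega\|_2$. By Cauchy–Schwarz, the range $|t|>R^{1/2}$ contributes $O(R^{-\eta/8})$. Hence
$$\Big|\int g\,d\tau_1-\int g\,d\tau_W\Big|\lesssim R^{-\eta/8}.\tag{14}$$

**Step 3: return to distances.** Bernstein's inequality gives $\|g'\|_\infty\lesssim R^M$. Since $g$ is even and $\iint|z|^{-1}d\mu\,d\mu\lesssim1$, (7) yields
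$$\int g\,d\tau_1=2\iint_{\Gamma_1}g(|z|)\,|z|^{-1}\,d\mu\,d\mu+O(1/R).$$
Pairs outside $\Gamma_1$ have $|z|\le3/R$, and the ball condition gives $\iint_{|z|\le3/R}|z|^{-1}d\mu\,d\mu\lesssim R^{-\eta}$. Together with (13) and (14), this proves Proposition 4, and hence Theorems 3 and 1. ∎

## 7. Proof of Corollary 2

Scale so that $d=1$. Let $m$ be the supremum of $\mu(B(x,r))/r^{1+\eta}$ over all $x$ and $0<r\le1$. The set $E$ lies in an open disc of radius $1$, so $1\le m\le A$.

Choose a disc with $\mu(B(x_0,r_0))\ge\frac12mr_0^{1+\eta}$ and $r_0\le1$. Its mass is at most $Ar_0^{1+\varepsilon}$, so $r_0\ge(2A)^{-1/(\varepsilon-\eta)}$.

Restrict $\mu$ to this disc, normalize it, and rescale the disc to the unit disc. By the definition of $m$, the resulting probability satisfies the hypothesis of Theorem 1 with $F=r_0^{-1}\big((E\cap\overline B(x_0,r_0))-x_0\big)$. Hence $|\Delta E|\ge r_0\,b(\eta)$. ∎
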